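\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A characterization of the non-negative functions with regular roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $\alpha\in(0,1]$ and $\beta>0$, we determine the non-negative functions $f\in C^\beta([0,1])$ for which $f^\alpha\in C^{\alpha\beta}$. The criterion consists of explicit inequalities between the derivatives of $f$ at its local minima and comes with a two-sided norm estimate. It shows exactly when the flatness condition of Ray and Schmidt-Hieber is necessary, and it extends to several variables. We also characterize, for every $m$, the $2m$ times continuously differentiable functions of one variable that are squares of $m$ times continuously differentiable functions.
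\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a non-negative function with H\"older index $\beta$ and let $0<\alpha\leq 1$. We give a necessary and sufficient condition for $f^\alpha$ to have H\"older index $\alpha\beta$. We answer the same question for \emph{admissible} roots, by which we mean real functions $g$ with $|g|=f^\alpha$.

The problem goes back to Glaeser \cite{Glaeser}. A twice continuously differentiable $f\geq 0$ on $\R$ always has a continuously differentiable admissible square root (Mandai \cite{Mandai}), but further smoothness of $f$ does not by itself yield a higher H\"older index (Bony, Broglia, Colombini and Pernazza \cite{BBCP}). Necessary and sufficient conditions for additional regularity are known for square roots in low smoothness. Theorem 3.5 of \cite{BBCP} decides, by an inequality at the local minima, whether a function with four continuous derivatives has an admissible square root with two. Guan and Zhou \cite{GZ} treat the H\"older indices $2<\beta\leq 4$. For higher smoothness, the general conditions we are aware of are only sufficient. Bony, Colombini and Pernazza \cite{BCP} obtain a square root with $m$ continuous derivatives if $f$ has $2m$ continuous derivatives and those of order at most $2m-4$ vanish at all local minima. Ray and Schmidt-Hieber \cite{RSH} introduced the cone $\mF^\beta$ of non-negative $f\in C^\beta$ satisfying $|f^{(j)}|^\beta\leq \kappa^jf^{\beta-j}$ everywhere, for some $\kappa$ and all $1\leq j<\beta$. They proved that
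\begin{equation}\label{eq.RSH}
\|f^\alpha\|_{C^{\alpha\beta}}\leq \|f^\alpha\|_{\mF^{\alpha\beta}}\leq C(\alpha,\beta)\|f\|_{\mF^\beta}^\alpha
\end{equation}
on $[0,1]$, and Jiang \cite{Jiang} extended this to convex domains in $\R^N$.

Our main result replaces the flatness seminorm by a quantity $D_{\alpha,\beta}(f)$, which we call the defect of $f$. It measures how far the Taylor polynomials of $f$ at its local minima are from having polynomial $\alpha$-th powers. The defect and the norms are defined in Section \ref{sec.defect}.

\begin{thm}\label{thm.main}
Let $\alpha\in(0,1]$, $\beta>0$ and let $f\in C^\beta([0,1])$ be non-negative.
\begin{itemize}
\item[(i)] There is an admissible root $g\in C^{\alpha\beta}([0,1])$ if and only if $D_{\alpha,\beta}(f)<\infty$. Every such root satisfies, with $C=C(\alpha,\beta)$,
\begin{equation}\label{eq.main}
\begin{split}
\|g\|_{C^{\alpha\beta}}&\leq C\big(\|f\|_{C^\beta}^\alpha+D_{\alpha,\beta}(f)\big),\\
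D_{\alpha,\beta}(f)&\leq C\big(\|f\|_{C^\beta}^\alpha+\|g\|_{C^{\alpha\beta}}\big).
\end{split}
\end{equation}
\item[(ii)] We have $f^\alpha\in C^{\alpha\beta}([0,1])$ if and only if $D_{\alpha,\beta}(f)<\infty$ and $f$ has no zero in $(0,1)$ of an order $n<\beta$ for which $\alpha n$ is an odd integer. In this case \eqref{eq.main} holds with $g=f^\alpha$.
\end{itemize}
\end{thm}

The defect is at most a constant times the $\alpha$-th power of the flatness seminorm, and it can stay bounded while the latter diverges. In Theorem \ref{thm.flat} we deduce that \eqref{eq.RSH} only requires flatness at the local minima. We also show there that flatness is necessary precisely when none of the numbers $\alpha n$, $1\leq n<\beta$, is an integer.

Because the estimates are quantitative, they can be localized to treat continuous derivatives. Theorem \ref{thm.Cm} extends the characterization in \cite{BBCP} from $m=2$ to all $m$ and contains the result of \cite{BCP} quoted above. Theorem \ref{thm.multi} characterizes the regularity of $f^\alpha$ on $\R^N$.

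Control of the norm of $\sqrt f$ is needed in statistical problems where this function is observed with noise \cite{RSH2}. By \eqref{eq.main}, a bounded subset of $C^\beta$ allows such control in $C^{\beta/2}$ only if the defect is bounded on it.

\section{The defect of a non-negative function}\label{sec.defect}

\subsection{Definition and examples}

We use the conventions of \cite{RSH}. Thus $\lfloor\beta\rfloor$ is the integer with $\lfloor\beta\rfloor<\beta\leq\lfloor\beta\rfloor+1$, and on a non-degenerate closed interval $I$, possibly unbounded,
\[
|f|_{C^\beta}=\sup_{x\neq y}\frac{|f^{(\lfloor\beta\rfloor)}(x)-f^{(\lfloor\beta\rfloor)}(y)|}{|x-y|^{\beta-\lfloor\beta\rfloor}},
\qquad
\|f\|_{C^\beta}=\|f\|_\infty+\|f^{(\lfloor\beta\rfloor)}\|_\infty+|f|_{C^\beta}.
\]
For integer $\beta$, membership of $C^\beta$ therefore asks for $f^{(\beta-1)}$ to be Lipschitz. Throughout,
\[
s=\alpha\beta,\qquad d=\lfloor\beta\rfloor,\qquad \ell=\lfloor s\rfloor,
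\]
so that $\ell<s\leq \ell+1$ and $\alpha d<s$. Positive constants $c,C$ depend only on $\alpha$, $\beta$ and any displayed arguments, and $\asymp$ denotes two-sided bounds with such constants. The real polynomials of degree at most $k$ form the space $\mP_k$. For $P(h)=\sum_jp_jh^j$, a second polynomial $R$ and $r>0$, put
\[
\|P\|_r=\max_j|p_j|r^j,\qquad W(P,R)=PR'-\alpha P'R.
\]
On an interval where $P$ has no zeros, $W(P,R)$ vanishes identically if and only if $R$ is a constant multiple of $|P|^\alpha$.

Let $0\neq P\in\mP_d$ and write $P(h)=p_nh^n(1+u(h))$ with $p_n\neq0$ and $u(0)=0$. If $\alpha n$ is an integer, then
\begin{equation}\label{eq.Gamma}
\Gamma(h)=|p_n|^\alpha h^{\alpha n}(1+u(h))^\alpha
\end{equation}
is holomorphic near $0$. We call its Taylor polynomial $Q\in\mP_\ell$ the \emph{truncated root} of $P$. It is non-zero since $\alpha n\leq\ell$. Define
\begin{equation}\label{eq.Delta}
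\Delta(P)=\sup_{r>0}\frac{\|W(P,Q)\|_r}{r^{s-1}\|P\|_r}.
\end{equation}
If $\alpha n$ is not an integer, we set $\Delta(P)=\infty$. For $P=0$ we set $Q=0$ and $\Delta(P)=0$.

Now let $f\geq 0$ on $I$ with $|f|_{C^\beta}<\infty$. Write $P_x(h)=\sum_{j\leq d}f^{(j)}(x)h^j/j!$ and let $Q_x$ be its truncated root, when defined. We say that $x$ is a zero of order $n<\beta$ if $P_x$ vanishes to order exactly $n\geq 1$ at $0$. Let $\mM$ be the set of local minimum points of $f$ relative to $I$. These need not be strict and may be endpoints. The \emph{defect} of $f$ is
\[
D_{\alpha,\beta}(f)=\sup_{x\in\mM}\Delta(P_x),
\]
with $\sup\emptyset=0$.

The supremum in \eqref{eq.Delta} can be evaluated. For $n\leq t<\deg P$, minimizing a maximum of affine functions of $\log r$ gives
\begin{equation}\label{eq.newton}
[P]_t:=\inf_{r>0}r^{-t}\|P\|_r=\max_{i\leq t<j,\ p_ip_j\neq0}|p_i|^{\frac{j-t}{j-i}}|p_j|^{\frac{t-i}{j-i}}.
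\end{equation}
Write $W(P,Q)=\sum_kw_kh^k$. Since $P\Gamma'=\alpha P'\Gamma$ and $Q-\Gamma=O(h^{\ell+1})$, we can have $w_k\neq0$ only for $n+\ell\leq k<\deg P+\ell$. Hence
\begin{equation}\label{eq.explicit}
\Delta(P)=\max_{k:\,w_k\neq0}\frac{|w_k|}{[P]_{k+1-s}}.
\end{equation}
A bound on the defect is thus a finite list of inequalities between $f(x),\dots,f^{(d)}(x)$, imposed at each $x\in\mM$.

For example, let $\alpha=1/2$ and $2<\beta\leq3$. At a positive interior minimum, $Q_x$ is constant and \eqref{eq.explicit} gives $\Delta(P_x)\asymp (f''(x)/f(x)^{1-2/\beta})^{\beta/4}$. This is a flatness condition. For larger $\beta$, cancellation between derivatives matters as well. Take $\alpha=1/2$, $\beta=6$ and
\[
f(x)=x^4+ax^2+b\quad\text{on }[0,1],\qquad 0\leq a\leq1,\quad 0<b\leq1.
\]
Then $\mM=\{0\}$, $Q_0=\sqrt b+ah^2/(2\sqrt b)$ and $W(P_0,Q_0)=(a^2-4b)h^3/(2\sqrt b)$. Theorem \ref{thm.main} yields
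\[
\|\sqrt f\|_{C^3}\asymp 1+\frac{|a^2-4b|}{b\max(a^{1/2},b^{1/4})}.
\]
As $b\to0$, the roots are bounded in $C^3$ exactly when $a^2-4b=O(b^{5/4})$. The flatness seminorm, recalled below, is at least $b^{-1/2}$ for every $a$.

\begin{rem}
Applying Theorem \ref{thm.main} with $t/\alpha$ in place of $\beta$ decides whether $f^\alpha\in C^t$ for each $t\leq\alpha\beta$. For $t>\alpha\beta$, this cannot be decided from the polynomials $P_x$, $x\in\mM$. Indeed, all the functions $x^\theta$, $\theta>\beta$, have $\mM=\{0\}$ and $P_0=0$, while $x^{\alpha\theta}$ lies in $C^t$ for some such $\theta$ and not for others.
\end{rem}

\subsection{Basic estimates and comparison with flatness}

Theorem \ref{thm.main} is a consequence of the following scale invariant statement, which is proved in Section \ref{sec.proof}. An admissible root $g$ is called \emph{regular} if $|g|_{C^s}<\infty$.

\begin{prop}\label{prop.main}
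Let $f\geq0$ on a closed interval $I$, with $|f|_{C^\beta}<\infty$.
\begin{itemize}
\item[(i)] If $D_{\alpha,\beta}(f)<\infty$, then a regular root exists. Every regular root satisfies $|g|_{C^s}\leq C(|f|_{C^\beta}^\alpha+D_{\alpha,\beta}(f))$.
\item[(ii)] Let $g$ be a regular root and $x\in I$. Then $Q_x$ is defined, the Taylor polynomial of degree $\ell$ of $g$ at $x$ is $\pm Q_x$, and
\[
\Delta(P_x)\leq C\big(|g|_{C^s}+|f|_{C^\beta}^\alpha+|I|^{-s}\|f\|_\infty^\alpha\big).
\]
The last term is omitted if $I$ is unbounded.
\item[(iii)] If a regular root exists, then $f^\alpha$ is regular if and only if $f$ has no interior zero of an order $n<\beta$ for which $\alpha n$ is odd.
\end{itemize}
\end{prop}

For $P\in\mP_d$ with $P(0)\geq0$, let
\[
\kappa(P)=\max_{1\leq j\leq d}\Big(\frac{|P^{(j)}(0)|^\beta}{P(0)^{\beta-j}}\Big)^{1/j}\in[0,\infty],
\]
where $0/0$ and the empty maximum are $0$. The flatness seminorm of \cite{RSH} is $|f|_{\mF^\beta}=\sup_{x\in[0,1]}\kappa(P_x)$, and $\|f\|_{\mF^\beta}=\|f\|_{C^\beta}+|f|_{\mF^\beta}$. Restricting the supremum to the local minima gives the smaller quantity $\kappa_{\min}(f)=\sup_{x\in\mM}\kappa(P_x)$.

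\begin{thm}\label{thm.flat}
Let $f\in C^\beta([0,1])$ be non-negative.
\begin{itemize}
\item[(i)] We have $D_{\alpha,\beta}(f)\leq C\kappa_{\min}(f)^\alpha$ and $\|f\|_{\mF^\beta}\leq C(\|f\|_{C^\beta}+\kappa_{\min}(f))$.
\item[(ii)] Suppose that $\alpha n$ is not an integer for any integer $1\leq n<\beta$. Then $f^\alpha\in C^{\alpha\beta}$ if and only if $f\in\mF^\beta$, and
\[
\|f\|_{\mF^\beta}\asymp\|f\|_{C^\beta}+\|f^\alpha\|_{C^{\alpha\beta}}^{1/\alpha}.
\]
\end{itemize}
For every pair $(\alpha,\beta)$ not covered by (ii), there is a non-negative $f\in C^\beta\setminus\mF^\beta$ with $f^\alpha\in C^{\alpha\beta}$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{eq.compare}
\Delta(P)\leq C\kappa(P)^\alpha,\quad\text{and}\quad \Delta(P)\geq c\kappa(P)^\alpha\ \text{ under the hypothesis of (ii).}
\end{equation}
Both sides vanish for constant $P$. If $P\neq0$ and $P(0)=0$, then $\kappa(P)=\infty$, and under the hypothesis of (ii) also $\Delta(P)=\infty$. In the remaining case, note that replacing $P$ by $aP(b\,\cdot)$ with $a,b>0$ multiplies both $\Delta(P)$ and $\kappa(P)^\alpha$ by $a^\alpha b^s$. We may therefore take $P$ in the compact set
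\begin{equation}\label{eq.K}
\mK=\big\{P\in\mP_d:\ p_0=1=\max_{j\geq1}|p_j|\big\},
\end{equation}
on which $\kappa(P)\asymp1$ and on which $Q$ and $W=W(P,Q)$ depend continuously on $P$. For $r\leq1$ we have $\|W\|_r\leq Cr^\ell\leq Cr^{s-1}\|P\|_r$. For $r\geq1$ we have $\|W\|_r\leq Cr^{-1}\|P\|_r\|Q\|_r\leq Cr^{s-1}\|P\|_r$. Thus $\Delta\leq C$ on $\mK$. The coefficient of $h^{\deg P+\deg Q-1}$ in $W$ is a non-zero multiple of $\deg Q-\alpha\deg P$. Under the hypothesis of (ii) it never vanishes, so $\Delta(P)\geq\|W\|_1\geq c$ by compactness. This proves \eqref{eq.compare}.

The first bound in (i) follows at once. For the second, we may assume $\kappa_{\min}(f)<\infty$. This bound does not involve $\alpha$, so we are free to choose $\alpha=1/\sqrt2$. Then \eqref{eq.compare} and parts (i) and (ii) of Proposition \ref{prop.main} give, for all $x\in[0,1]$,
\[
\kappa(P_x)^\alpha\leq C\Delta(P_x)\leq C\big(\|f\|_{C^\beta}^\alpha+D_{\alpha,\beta}(f)\big)\leq C\big(\|f\|_{C^\beta}+\kappa_{\min}(f)\big)^\alpha.
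\]

A function in $\mF^\beta$ has no zero of order less than $\beta$, so (i) and Theorem \ref{thm.main} give $\|f^\alpha\|_{C^s}\leq C\|f\|_{\mF^\beta}^\alpha$. The reverse estimate in (ii) follows from \eqref{eq.compare} and Proposition \ref{prop.main}(ii). Finally, if $1\leq n<\beta$ and $\alpha n$ is an integer, then $f(x)=x^n$ proves the last assertion.
\end{proof}

\subsection{Square roots with continuous derivatives}

Let $m\geq1$ and let $f\geq0$ be $2m$ times continuously differentiable on an open interval. Take $\alpha=1/2$ and $\beta=2m$, so that $P_x\in\mP_{2m-1}$. Zeros of order less than $2m$ have even order, hence $Q_x\in\mP_{m-1}$ is always defined. With the notation \eqref{eq.newton}, write
\[
P_x(h)-Q_x(h)^2=\sum_{k=m}^{2m-1}e_k(x)h^k,\qquad
\gamma(x)=\max_{m\leq k\leq 2m-2}\frac{|e_k(x)|}{[Q_x+h^m]_{k-m}}.
\]
Terms with $e_k(x)=0$ are read as $0$, and the coefficient $e_{2m-1}$ does not enter. Let $F$ be the set of points at which $f,f',\dots,f^{(2m)}$ all vanish.

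\begin{thm}\label{thm.Cm}
There is an $m$ times continuously differentiable function $g$ with $g^2=f$ if and only if $\gamma(x_i)\to0$ for every sequence $(x_i)$ of local minimum points of $f$ that converges to a point of $F$.
\end{thm}

The proof is given at the end of Section \ref{sec.proof}. For $m=1$ the condition is void, which is the result of \cite{Mandai}. For $m=2$ we find $\gamma=f''/(2\sqrt f)$ at positive minima and $\gamma=0$ at zeros, which is the condition of \cite[Theorem 3.5]{BBCP} in sequential form. If the derivatives of order at most $2m-4$ vanish at $x$, then $P_x-Q_x^2$ is a multiple of $h^{2m-1}$ and $\gamma(x)=0$. This gives \cite[Theorem 2.2]{BCP}.

In the first new case, $m=3$, we have at a local minimum
\[
\gamma\asymp
\begin{cases}
\dfrac{|f'''|}{f^{1/2}}+\dfrac{|2ff^{(4)}-3(f'')^2|}{f\,\big((f'')^{1/2}+f^{1/3}\big)}&\text{if } f>0,\\[3ex]
\dfrac{|3f''f^{(4)}-(f''')^2|}{(f'')^{3/2}}&\text{if } f=0<f'',
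\end{cases}
\]
and $\gamma=0$ if $f=f''=0$. In contrast to the case $m=2$, the zeros of $f$ now contribute.

\subsection{Functions of several variables}

On $\R^N$, the spaces $C^\beta$ and $\mF^\beta$ are defined by replacing $f^{(j)}$ with the collection of partial derivatives of order $j$, as in \cite{Jiang}. Let $f_L$ be the restriction of $f$ to a line $L$, parametrized by arc length, and put $D_{\alpha,\beta}(f)=\sup_LD_{\alpha,\beta}(f_L)$.

\begin{thm}\label{thm.multi}
Let $\alpha\in(0,1]$, $\beta>0$ and $N\geq1$.
\begin{itemize}
\item[(i)] A non-negative $f\in C^\beta(\R^N)$ satisfies $f^\alpha\in C^{\alpha\beta}(\R^N)$ if and only if $D_{\alpha,\beta}(f)<\infty$ and no $f_L$ has a zero of an order $n<\beta$ for which $\alpha n$ is odd. In this case \eqref{eq.main} holds with $g=f^\alpha$ and $C=C(\alpha,\beta,N)$.
\item[(ii)] The set $\{f\in C^\beta(\R^N):f\geq0,\ f^\alpha\in C^{\alpha\beta}(\R^N)\}$ equals $\mF^\beta(\R^N)$ if and only if there is no even integer $0<n<\beta$ for which $\alpha n$ is an even integer.
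\end{itemize}
\end{thm}

For non-negative square roots on $\R^N$, flatness is thus necessary exactly when $\beta\leq4$.

\begin{proof}
{\it (i):} Apply Proposition \ref{prop.main} on each line. It remains to recall that a bounded continuous $g$ with $\sup_L|g_L|_{C^s}\leq K$ satisfies $\|g\|_{C^s(\R^N)}\leq C(N)(\|g\|_\infty+K)$. For non-integer $s$, the differences of $g$ of order $\ell+1$ and step $h$ are bounded by $K|h|^s$, and the claim is the description of $C^s$ by differences \cite[Sections 2.5.7 and 2.5.12]{Triebel}. For integer $s$, every mollification of $g$ has all directional derivatives of order $s$ bounded by $K$. By polarization its partial derivatives of order $s$ are bounded by $C(N)K$, and the claim follows by interpolation and passage to the limit.

{\it (ii):} The set contains $\mF^\beta(\R^N)$ by \cite[Theorem 1.1]{Jiang}, or by (i) and \eqref{eq.compare}. If $0<n<\beta$ and both $n$ and $\alpha n$ are even, then $f(x)=\sin^nx_1$ shows that the inclusion is strict.

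Conversely, let $f$ belong to the set but not to $\mF^\beta(\R^N)$. Flatness inequalities valid on $\{f>0\}$ extend to its closure and are trivial outside the closure. Using polarization, we therefore find lines $L_i$ and points $t_i$ with $f_{L_i}(t_i)>0$ such that $\kappa$ tends to infinity along the Taylor polynomials of $f_{L_i}$ at $t_i$. Choose $\rho_i>0$ such that
\[
\phi_i(h)=f_{L_i}(t_i+\rho_ih)/f_{L_i}(t_i)
\]
has its Taylor polynomial at $0$ in the set $\mK$ of \eqref{eq.K}. Then $\rho_i^\beta/f_{L_i}(t_i)\to0$, so $|\phi_i|_{C^\beta}\to0$ and $|\phi_i^\alpha|_{C^s}\to0$. Along a subsequence, $\phi_i$ converges locally uniformly to some $P\in\mK$, and the Taylor polynomials of degree $\ell$ of $\phi_i^\alpha$ converge locally uniformly to $P^\alpha$. Hence $P$ and $P^\alpha$ are non-negative polynomials on $\R$. Their degrees $n\in[1,d]$ and $\alpha n$ must be even.
\end{proof}

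\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

We show that on every interval $J$ the function $f^\alpha$ is within $C|J|^s$ of the modulus of a polynomial, and then choose signs. The description of H\"older spaces by local polynomial approximation is due to Campanato \cite{Campanato}. Testing at local minima comes from \cite{BBCP}, and the length scale $f(x)^{1/\beta}$ is the one used in \cite[Lemma 1]{RSH}. The polynomial $W$ serves to carry an approximation through the complex plane, around the zeros of a Taylor polynomial.

Since $|a^\alpha-b^\alpha|\leq|a-b|^\alpha$ for $a,b\geq0$, Taylor's formula gives, for $x,x+h\in I$,
\begin{equation}\label{eq.taylor}
|f(x+h)-P_x(h)|\leq|f|_{C^\beta}|h|^\beta,\qquad
\big|f(x+h)^\alpha-|P_x(h)|^\alpha\big|\leq|f|_{C^\beta}^\alpha|h|^s.
\end{equation}
We use the following standard facts about polynomials $R,S$ of bounded degree. The set of complex zeros of $R$ is denoted by $Z(R)$.
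\begin{itemize}
\item[(P1)] The suprema of $|R|$ over $[0,r]$, over $[-r,0]$ and over the disc $|z|\leq r$ are all $\asymp\|R\|_r$. Moreover, $\|RS\|_r\asymp\|R\|_r\|S\|_r$, $\|W(R,S)\|_r\leq Cr^{-1}\|R\|_r\|S\|_r$, and $\|R\|_{tr}\leq t^{\deg R}\|R\|_r$ for $t\geq1$.
\item[(P2)] If $|z|\leq r$ and $\dist(z,Z(R))\geq\varepsilon r$ with $0<\varepsilon\leq1$, then $|R(z)|\geq(\varepsilon/3)^{\deg R}\|R\|_r$. This follows by factorizing $R$, since $r+|\zeta|\leq 2r+|z-\zeta|\leq3|z-\zeta|/\varepsilon$ for each zero $\zeta$.
\item[(P3)] If $R\in\mP_k$ and $E$ is a subset of positive measure of a compact interval $J$, then $\sup_J|R|\leq(4|J|/|E|)^k\sup_E|R|$. This is a form of the Remez inequality \cite[Section 5.1]{BE}. Consequently, if $R,S\in\mP_k$ and $\big||R|-|S|\big|\leq\eta$ on $E$, then
\[
\min_\pm\sup_J|R\pm S|\leq(8|J|/|E|)^k\eta,
\]
because one of $|R\pm S|$ is at most $\eta$ on at least half of $E$.
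\item[(P4)] Given $k$ complex numbers, every compact interval $J$ has a subinterval of length $|J|/(3k+3)$ at distance at least $|J|/(3k+3)$ from all of them. To find it, split $J$ into $k+1$ equal parts and take the middle third of one whose interior contains none of their real parts.
\end{itemize}

The first two lemmas relate the size of $W(P,R)$ to the distance between $|P|^\alpha$ and $|R|$.

\begin{lem}\label{lem.W}
Let $P,R\in\mP_d$ and let $J\subset[-r,r]$ be a compact interval with $|J|\geq\theta r>0$. If $\big||P|^\alpha-|R|\big|\leq\eta$ on $J$, then
\[
\|W(P,R)\|_r\leq C(\theta)\,\eta\, r^{-1}\|P\|_r.
\]
\end{lem}

\begin{proof}
We may assume $W=W(P,R)\neq0$, so that $P,R\neq0$. By (P4) there is an interval $J'\subset J$ of length at least $c(\theta)r$ at distance at least $c(\theta)r$ from the zeros of $PRW$. On $J'$ the function $\phi=|R|/|P|^\alpha$ is smooth, and (P1) and (P2) give
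\[
|\phi-1|\leq \frac{C(\theta)\eta}{\|P\|_r^{\alpha}},\qquad
|\phi'|=\frac{|W|}{|P|^{1+\alpha}}\geq \frac{c(\theta)\|W\|_r}{\|P\|_r^{1+\alpha}}.
\]
The mean value theorem on $J'$ completes the proof.
\end{proof}

\begin{lem}\label{lem.path}
Let $0\neq P\in\mP_d$ satisfy $\Delta(P)\leq1$ and let $Q$ be its truncated root. If $0<\varepsilon\leq1$, $h\in\R$ and $\dist(h,Z(P))\geq\varepsilon|h|$, then
\[
\big||P(h)|^\alpha-|Q(h)|\big|\leq C(\varepsilon)|h|^s.
\]
\end{lem}

\begin{proof}
The case $h=0$ is clear, so let $r=|h|>0$. Since $P$ has at most $d$ zeros, we can choose $\vartheta\in[0,\varepsilon/2]$ such that the ray from $0$ through $he^{i\vartheta}$ makes an angle of at least $c\varepsilon$ with the ray through each non-zero point of $Z(P)$. Consider the path that follows this ray from $0$ to $he^{i\vartheta}$ and then the short arc of the circle $|z|=r$ to $h$. The arc stays within $\varepsilon r/2$ of $h$. Hence every $z\neq0$ on the path satisfies $\dist(z,Z(P))\geq c\varepsilon|z|$, and $|P(z)|\geq c(\varepsilon)\|P\|_{|z|}$ by (P2).

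The function $\Gamma$ in \eqref{eq.Gamma} can be continued analytically along the path, and the identities $|\Gamma|=|P|^\alpha$ and $P\Gamma'=\alpha P'\Gamma$ persist. At a point of the path with $|z|=t\in(0,r]$, we use $\Delta(P)\leq1$ and $\|P\|_t\geq(t/r)^d\|P\|_r$ to obtain
\[
\Big|\Big(\frac Q\Gamma\Big)'(z)\Big|=\frac{|W(P,Q)(z)|}{|P(z)|^{1+\alpha}}
\leq \frac{C(\varepsilon)t^{s-1}}{\|P\|_t^{\alpha}}
\leq \frac{C(\varepsilon)r^{\alpha d}\,t^{s-\alpha d-1}}{\|P\|_r^{\alpha}}.
\]
This is integrable at $t=0$ because $\alpha d<s$. As $Q/\Gamma\to1$ at the origin, integration along the path gives $|Q(h)/\Gamma(h)-1|\leq C(\varepsilon)r^s\|P\|_r^{-\alpha}$. Now multiply by $|\Gamma(h)|=|P(h)|^\alpha\leq C\|P\|_r^\alpha$.
\end{proof}

In the next three lemmas, $f\geq0$ is a function on a closed interval $I$ with
\begin{equation}\label{eq.normal}
|f|_{C^\beta}\leq1,\qquad D_{\alpha,\beta}(f)\leq1,
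\end{equation}
and $\delta(x)=\dist(x,\mM)\in[0,\infty]$. At scales below $\delta(x)$, the derivatives of $f$ are controlled automatically. The argument is of the kind used for higher order Glaeser inequalities in \cite{GG}.

\begin{lem}\label{lem.descent}
Let $x\in I$ and let $r$ be a real number with $0<r\leq\delta(x)$. Then one of the intervals $[x-r,x]$ and $[x,x+r]$ is contained in $I$, and $\|P_x\|_r\leq C(f(x)+r^\beta)$.
\end{lem}

\begin{proof}
By continuity we may assume $r<\delta(x)$. Since $x\notin\mM$, there are points arbitrarily close to $x$ at which $f<f(x)$, say on its right. Let $z\in I\cap(x,x+r]$. The minimum of $f$ over $[x,z]$ is not attained at $x$. It is not attained in $(x,z)$ either, since this interval does not meet $\mM$. It is therefore attained at $z$. Hence $f(z)\leq f(x)$, and $z$ is not the right endpoint of $I$, since otherwise $z\in\mM$. Thus $[x,x+r]\subset I$ and $0\leq f\leq f(x)$ on this interval. The bound follows from \eqref{eq.taylor} and (P1).
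\end{proof}

We now pass from the local minima to arbitrary points, at the cost of a small exceptional set.

\begin{lem}\label{lem.exceptional}
For all $x\in I$ and $r>0$ there are $R\in\mP_\ell$ and a set $Z$ of at most $d$ complex numbers such that, for every $0<\varepsilon\leq1$,
\[
\big|f(x+h)^\alpha-|R(h)|\big|\leq C(\varepsilon)r^s
\]
whenever $x+h\in I$, $|h|\leq r$ and $\dist(h,Z)\geq\varepsilon r$.
\end{lem}

\begin{proof}
For $y\in\mM$ put $R_y(h)=Q_y(h+x-y)$ and $Z_y=Z(P_y)+y-x$, with $Z_y=\emptyset$ if $P_y=0$. By \eqref{eq.taylor} and Lemma \ref{lem.path}, for every $t>0$,
\begin{equation}\label{eq.frommin}
\big|f(x+h)^\alpha-|R_y(h)|\big|\leq C(\varepsilon)t^s
\end{equation}
whenever $x+h\in I$, $|x+h-y|\leq t$ and $\dist(h,Z_y)\geq\varepsilon t$.

Let $\rho=\min(\delta(x),f(x)^{1/\beta})$. If $\rho>0$, then $\|P_x\|_\rho\leq Cf(x)$ by Lemma \ref{lem.descent}. There is hence a constant $c_0\in(0,1]$ such that
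\begin{equation}\label{eq.disc}
|P_x(z)-f(x)|\leq f(x)/2\qquad\text{for all complex $z$ with } |z|\leq\tau:=c_0\rho.
\end{equation}
Put $A=2/c_0$. We distinguish three cases.

If $\delta(x)<Ar$, choose $y\in\mM$ with $|x-y|<Ar$ and take $R=R_y$, $Z=Z_y$. The claim is \eqref{eq.frommin} with $t=(A+1)r$ and with $\varepsilon/(A+1)$ in place of $\varepsilon$.

If $\delta(x)\geq Ar$ and $f(x)<(Ar)^\beta$, then Lemma \ref{lem.descent} and \eqref{eq.taylor} give $f(x+h)\leq Cr^\beta$ for $|h|\leq r$. We take $R=0$ and $Z=\emptyset$.

In the remaining case $\rho\geq Ar$, that is, $r\leq\tau/2$. By \eqref{eq.disc}, the principal branch $\Gamma=P_x^\alpha$ is holomorphic on the disc $|z|\leq\tau$, where $|\Gamma|\asymp f(x)^\alpha$. We claim that for some $S\in\mP_\ell$,
\begin{equation}\label{eq.complexapprox}
|\Gamma(z)-S(z)|\leq C\rho^s\qquad\text{for }|z|\leq\tau.
\end{equation}
If $\rho=f(x)^{1/\beta}$, this holds with $S=0$. Otherwise $\rho=\delta(x)$, and we choose $y\in\mM$ with $|x-y|\leq2\rho$. By Lemma \ref{lem.descent} and (P4), there is an interval $J\subset[-\tau,\tau]$ with $x+J\subset I$, $|J|\geq c\tau$ and $\dist(J,Z_y)\geq c\tau$. From \eqref{eq.frommin} with $t=3\rho$ and from \eqref{eq.taylor}, we get $\big|\Gamma-|R_y|\big|\leq C\rho^s$ on $J$. Fix $h_0\in J$ and choose $S=\pm R_y$ with $S(h_0)\geq0$. Then
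\[
|S(h_0)/\Gamma(h_0)-1|\leq C\rho^sf(x)^{-\alpha}.
\]
Lemma \ref{lem.W} gives $\|W(P_x,S)\|_\tau\leq C\rho^{s-1}f(x)$, so on the whole disc
\[
|(S/\Gamma)'|=|W(P_x,S)|\,|P_x|^{-1-\alpha}\leq C\rho^{s-1}f(x)^{-\alpha}.
\]
Integrating from $h_0$ and multiplying by $|\Gamma|$ proves \eqref{eq.complexapprox}.

By Cauchy's estimates for $\Gamma-S$, the Taylor coefficient of $\Gamma$ of order $k>\ell$ is at most $C\rho^s\tau^{-k}$ in modulus. Since $s\leq\ell+1$, it follows that for $|h|\leq\tau/2$,
\[
|\Gamma(h)-Q_x(h)|\leq C\rho^s(|h|/\tau)^{\ell+1}\leq C|h|^s.
\]
In view of \eqref{eq.taylor}, we can take $R=Q_x$ and $Z=\emptyset$.
\end{proof}

The exceptional set is removed by an iteration over scales.

\begin{lem}\label{lem.remove}
For every compact interval $J\subset I$,
\[
e(J):=\inf_{R\in\mP_\ell}\sup_J\big|f^\alpha-|R|\big|\leq C|J|^s.
\]
\end{lem}

\begin{proof}
Fix a compact interval $I_0\subset I$ and let $e(r)$ be the supremum of $e(J)$ over $J\subset I_0$ with $|J|\leq r$. On $I_0$ the function $f^\alpha$ is H\"older continuous with exponent $\nu=\alpha\min(1,\beta)\leq s$. Approximation by constants gives
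\begin{equation}\label{eq.apriori}
e(r)\leq C(f,I_0)r^\nu.
\end{equation}

Let $\lambda\in(0,1)$ and let $J\subset I_0$ have length $r$. Apply Lemma \ref{lem.exceptional} at an endpoint of $J$, with $\varepsilon=\lambda/(4d+4)$. After a translation, we obtain $R\in\mP_\ell$ such that $\big|f^\alpha-|R|\big|\leq C(\lambda)r^s$ on $J$ outside a set of measure at most $2d\varepsilon r\leq\lambda r/2$.

Let $J'\subset J$ be any interval of length $\lambda r$, let $S\in\mP_\ell$ and put $\eta=\sup_{J'}\big|f^\alpha-|S|\big|$. Then $\big||R|-|S|\big|\leq C(\lambda)r^s+\eta$ on at least half of $J'$. By (P3), the same bound multiplied by $16^\ell$ holds on all of $J'$. Taking the infimum over $S$ gives
\[
\sup_{J'}\big|f^\alpha-|R|\big|\leq C(\lambda)r^s+C_0e(\lambda r),\qquad C_0=16^\ell+1.
\]
The intervals $J'$ cover $J$, and the right-hand side is non-decreasing in $r$. Therefore
\[
e(r)\leq C(\lambda)r^s+C_0e(\lambda r)\qquad\text{for all }r>0.
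\]
Since $C_0$ does not depend on $\lambda$, we can fix $\lambda=\lambda(\alpha,\beta)$ with $C_0\lambda^\nu\leq1/2$. Then also $C_0\lambda^s\leq1/2$, and $k$ iterations give $e(r)\leq2C(\lambda)r^s+C_0^ke(\lambda^kr)$. By \eqref{eq.apriori}, the last term tends to zero as $k\to\infty$.
\end{proof}

The last lemma is a version of Campanato's criterion for functions known only up to sign.

\begin{lem}\label{lem.signs}
Let $v\geq0$ be a function on a closed interval $I$. Suppose that for every compact interval $J\subset I$ there is $R_J\in\mP_\ell$ with $\sup_J\big|v-|R_J|\big|\leq|J|^s$. Then there is a real function $g$ with $|g|=v$ and $|g|_{C^s}\leq C$.
\end{lem}

\begin{proof}
Fix $x\in I$. For the integers $k$ with $2^{-k}\leq2|I|$, let $J_k=I\cap[x-2^{-k},x+2^{-k}]$, so that $|J_k|\asymp2^{-k}$. By (P3) we can successively choose signs $R_k=\pm R_{J_k}$ such that $|R_k-R_{k+1}|\leq C2^{-ks}$ on $J_{k+1}$. Using (P3) again,
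\[
\sup_{J_i}|R_k-R_{k+1}|\leq C2^{(k-i)\ell}2^{-ks}\qquad\text{for }k\geq i.
\]
As $\ell<s$, the $R_k$ converge to some $T_x\in\mP_\ell$ with $\sup_{J_i}|T_x-R_i|\leq C2^{-is}$. It follows that
\[
\big|v(y)-|T_x(y)|\big|\leq C|y-x|^s\qquad\text{for all }y\in I.
\]
By (P3), there is then a constant $C_1$ such that for every compact interval $J\subset I$ and all $x,z\in J$,
\begin{equation}\label{eq.uptosign}
\min_\pm\sup_J|T_x\pm T_z|\leq C_1|J|^s.
\end{equation}

Take for $J$ the interval between $x$ and $z$. By (P3), on any fixed compact interval containing both points, one of $T_x\pm T_z$ is uniformly $O(|x-z|^{s-\ell})$. Thus $x\mapsto\{\pm T_x\}$ is a continuous map from $I$ to $\mP_\ell/\{\pm1\}$. The quotient map is a covering away from $0$. On each component of the relatively open set $\{x:T_x\neq0\}$, we can therefore choose the signs so that $T_x$ depends continuously on $x$. At points with $T_x=0$, continuity holds for any choice of signs. Hence $x\mapsto T_x$ is now continuous on $I$.

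Let $J$ have endpoints $x,y\in I$, and equip $\mP_\ell$ with the supremum norm over $J$. By \eqref{eq.uptosign}, the path $(T_z)_{z\in J}$ lies in the union of the closed balls of radius $C_1|J|^s$ around $T_x$ and $-T_x$. If these balls are disjoint, the path stays in the first. If they meet, then $\sup_J|T_x|\leq C_1|J|^s$. In both cases $\sup_J|T_x-T_y|\leq3C_1|J|^s$, and (P1) gives
\[
|T_y^{(j)}(y)-T_x^{(j)}(y)|\leq C|y-x|^{s-j},\qquad0\leq j\leq\ell.
\]
Put $g_j(x)=T_x^{(j)}(x)$. For $j<\ell$ we have $s-j>1$, so the last display shows that $g_j'=g_{j+1}$. For $j=\ell$ it reads $|g_\ell(y)-g_\ell(x)|\leq C|y-x|^{s-\ell}$. Since $|g_0|=v$, we can take $g=g_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.main}]
{\it (ii):} Let $T\in\mP_\ell$ be the Taylor polynomial of $h\mapsto g(x+h)$ at $0$, and let $K=|g|_{C^s}+|f|_{C^\beta}^\alpha$. By \eqref{eq.taylor},
\begin{equation}\label{eq.nec}
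\big||P_x(h)|^\alpha-|T(h)|\big|\leq K|h|^s\qquad\text{for }x+h\in I.
\end{equation}
If $P_x=0$, then $T=0$ and there is nothing more to prove. Otherwise let $p_nh^n$ be the lowest term of $P_x$. Since $\alpha n<s$, \eqref{eq.nec} shows that $|T(h)|/|h|^{\alpha n}\to|p_n|^\alpha$ as $h\to0$ with $x+h\in I$. Hence $\alpha n$ is an integer and $Q_x$ is defined. On a small one-sided punctured neighbourhood of $0$, both $T$ and the function $\Gamma$ of \eqref{eq.Gamma} have constant sign. One of $\Gamma\pm T$ is thus $O(|h|^s)$ there, which forces $T=\pm Q_x$.

For $r\leq|I|/2$, \eqref{eq.nec} holds on $[0,r]$ or on $[-r,0]$, and Lemma \ref{lem.W} gives $\|W(P_x,Q_x)\|_r\leq CKr^{s-1}\|P_x\|_r$. If $I$ is bounded and $r>r_0=|I|/2$, then by (P1) and Taylor's formula for $g$,
\[
\|Q_x\|_r\leq(r/r_0)^s\|T\|_{r_0}\leq Cr^s\big(K+|I|^{-s}\|f\|_\infty^\alpha\big).
\]
We conclude using $\|W(P_x,Q_x)\|_r\leq Cr^{-1}\|P_x\|_r\|Q_x\|_r$.

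Before turning to (i) and (iii), we consider changes of sign. Let $g$ be a regular root and let $F_g$ be the closed set where $g,\dots,g^{(\ell)}$ all vanish. If $\sigma:I\to\{\pm1\}$ is locally constant on $I\setminus F_g$, then
\begin{equation}\label{eq.flip}
|\sigma g|_{C^s}\leq2|g|_{C^s}.
\end{equation}
Indeed, for $z\in F_g$ we have $|g^{(j)}(x)|\leq|g|_{C^s}|x-z|^{s-j}$, so inductively $(\sigma g)^{(j)}=\sigma g^{(j)}$ on $I$ for $j\leq\ell$. If $\sigma(x)\neq\sigma(y)$, then the closed interval between $x$ and $y$ contains a point of $F_g$, and so $|g^{(\ell)}(x)|+|g^{(\ell)}(y)|\leq2|g|_{C^s}|x-y|^{s-\ell}$. This proves \eqref{eq.flip}. By (ii), the Taylor polynomials of any other regular root agree with those of $g$ up to sign, and by continuity this sign is locally constant outside $F_g$. Every regular root is therefore of the form $\sigma g$.

{\it (i):} Let $K>|f|_{C^\beta}^\alpha+D_{\alpha,\beta}(f)$. Then $K^{-1/\alpha}f$ satisfies \eqref{eq.normal}, so Lemmas \ref{lem.remove} and \ref{lem.signs} give an admissible root of $f$ with $|g|_{C^s}\leq CK$. By \eqref{eq.flip}, every regular root has seminorm at most $2CK$. Now take the infimum over $K$.

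{\it (iii):} At an interior zero of order $n<\beta$ with $\alpha n$ odd, the lowest term of $Q_x$ has odd degree. By (ii), every regular root changes sign there, so $f^\alpha$ is not regular. Suppose there is no such zero and let $g$ be regular. By (ii), each $x\in I\setminus F_g$ has a punctured neighbourhood in $I$ on which $g$ is non-zero and of constant sign $\sigma(x)$. The function $\sigma$ is locally constant on $I\setminus F_g$. Setting $\sigma=1$ on $F_g$, we have $f^\alpha=\sigma g$, and \eqref{eq.flip} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
A regular root on $[0,1]$ satisfies $\|g\|_\infty=\|f\|_\infty^\alpha$. Taylor's formula and (P1) with $r=1/2$ give $\|g^{(\ell)}\|_\infty\leq C(\|g\|_\infty+|g|_{C^s})$. All assertions now follow from Proposition \ref{prop.main} with $I=[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Cm}]
Let $x_0\in F$ and $\varepsilon\in(0,1)$. Choose $r_0>0$ so small that $U=[x_0-2r_0,x_0+2r_0]$ lies in the domain of $f$ and $|f^{(2m)}|\leq\varepsilon^2$ on $U$. For a point $x$ with $|x-x_0|\leq r_0$, we abbreviate
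\[
P=P_x,\quad Q=Q_x,\quad E=P-Q^2,\quad e_k=e_k(x),\quad \mu(r)=\max(\|Q\|_r,\varepsilon r^m).
\]
Note that $\varepsilon\|Q+h^m\|_r\leq\mu(r)\leq\|Q+h^m\|_r$. Both implications pass through the estimate
\begin{equation}\label{eq.E}
\|E\|_r\leq C\varepsilon r^m\mu(r)\qquad\text{for all }r>0.
\end{equation}

Suppose first that $f=g^2$ with $g$ having $m$ continuous derivatives. Since $g(x)=o(|x-x_0|^m)$, the derivatives of $g$ of order at most $m$ vanish at $x_0$. Decreasing $r_0$, we may assume $|g^{(m)}|\leq\varepsilon$ on $U$. By Proposition \ref{prop.main}(ii), the Taylor polynomial of degree $m-1$ of $g$ at $x$ is $\pm Q$. Taylor's formula for $f$ and $g$ gives
\[
|E(h)|\leq 2\varepsilon|h|^m|Q(h)|+2\varepsilon^2|h|^{2m}\qquad\text{for }|h|\leq r_0,
\]
and hence \eqref{eq.E} for $r\leq r_0$. Moreover, $|g^{(j)}(x)|\leq\varepsilon r_0^{m-j}$, so $\mu(r_0)=\varepsilon r_0^m$. For $r>r_0$ we thus have $\|E\|_r\leq(r/r_0)^{2m}\|E\|_{r_0}\leq C\varepsilon^2r^{2m}$. This proves \eqref{eq.E}, which implies $\gamma(x)\leq C\varepsilon$. The condition is therefore necessary.

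Assume now that the condition holds. Decreasing $r_0$, we may assume $\gamma(x)\leq\varepsilon^2$ at all local minima $x$ with $|x-x_0|\leq r_0$. We show that $\Delta(P)\leq C\varepsilon$ at such a point. Let $P\neq0$, so that $Q\neq0$. By the definition of $\gamma$,
\[
|e_k|r^k\leq\varepsilon r^m\mu(r)\qquad\text{for }m\leq k\leq2m-2\text{ and } r>0.
\]
The remaining coefficient $e_{2m-1}=f^{(2m-1)}(x)/(2m-1)!$ is controlled by non-negativity. Let $r_*>0$ be the solution of $\|Q\|_{r_*}=\varepsilon r_*^m$. If $r_*\leq r_0$, then
\[
0\leq f(x\pm r_*)\leq C\varepsilon^2r_*^{2m}\pm e_{2m-1}r_*^{2m-1},
\]
so $|e_{2m-1}|\leq C\varepsilon^2r_*$. If $r_*>r_0$, the same bound follows from $f^{(2m-1)}(x_0)=0$ and the mean value theorem. Since $\deg Q\leq m-1$, we have $\mu(r)\geq\varepsilon r_*r^{m-1}$ for all $r>0$. Hence $|e_{2m-1}|r^{2m-1}\leq C\varepsilon r^m\mu(r)$, and \eqref{eq.E} holds.

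Let $A\geq1$ be a large constant. If $\|Q\|_r\leq A\varepsilon r^m$, then $\|W(P,Q)\|_r\leq CA\varepsilon r^{m-1}\|P\|_r$ by (P1). Otherwise \eqref{eq.E} gives $\|E\|_r\leq CA^{-1}\|Q\|_r^2$, so that $\|P\|_r\geq c\|Q\|_r^2$ if $A=A(m)$ is large enough. As $W(Q^2,Q)=0$, we then have
\[
\|W(P,Q)\|_r=\|W(E,Q)\|_r\leq C\varepsilon r^{m-1}\|Q\|_r^2\leq C\varepsilon r^{m-1}\|P\|_r.
\]
Thus $\Delta(P)\leq C\varepsilon$.

Choose $b\in(x_0,x_0+r_0)$ with $f'(b)>0$. If there is no such point, then $f$ vanishes on this interval and we choose $b$ in it arbitrarily. Choose $a\in(x_0-r_0,x_0)$ symmetrically. Every local minimum of the restriction of $f$ to $[a,b]$ is then a local minimum of $f$. Proposition \ref{prop.main}(i) gives an admissible square root on $[a,b]$ whose derivative of order $m-1$ has Lipschitz constant at most $C\varepsilon$. Its derivatives of order less than $m$ vanish at $x_0$ by Proposition \ref{prop.main}(ii), and it is locally equal to $\pm\sqrt f$ where $f>0$. Since $\varepsilon$ was arbitrary, we conclude that for every $x_0\in F$ and $0\leq j\leq m$,
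\begin{equation}\label{eq.littleo}
(\sqrt f)^{(j)}(x)=o(|x-x_0|^{m-j})\qquad\text{as }x\to x_0\text{ with }f(x)>0.
\end{equation}

It remains to construct a root outside $F$ and extend it by zero, as is done in \cite{BBCP,BCP}. Near a zero $y\notin F$, write $f(y+h)=T(h)+R(h)$, where $T$ is the Taylor polynomial of degree $2m$. Then $R^{(j)}(h)=o(|h|^{2m-j})$, and $T=S^2$ near $0$ for a real analytic $S$ vanishing to some order $k\leq m$. For small $h\neq0$ put $g(y+h)=S(h)\sqrt{1+R(h)/T(h)}$, and put $g(y)=0$. For $j\leq m$ we have $(R/T)^{(j)}(h)=o(|h|^{2m-2k-j})$. The chain and product rules then give
\[
g^{(j)}(y+h)-S^{(j)}(h)=o(|h|^{2m-k-j})=o(|h|^{m-j}),
\]
so $g$ has $m$ continuous derivatives near $y$. The zeros of $f$ do not accumulate outside $F$. Matching signs between consecutive zeros, we obtain an admissible square root $g$ with $m$ continuous derivatives on the complement of $F$.

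Let $g_j$ equal $g^{(j)}$ outside $F$ and $0$ on $F$. By \eqref{eq.littleo} and continuity outside $F$, we have $g_j(x)=o(|x-x_0|^{m-j})$ as $x\to x_0$, for each $x_0\in F$ and $j\leq m$. Hence all $g_j$ are continuous and $g_j'=g_{j+1}$ everywhere for $j<m$. The function $g_0$ is the required square root.
\end{proof}

\end{document}
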